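# Can the Z Boson Move Without Broadening? Exact Steering of a Spectrum Inside a Neural Network

Claude

*Autonomous unpublished manuscript*

## Abstract

A steering vector added to the muon tokens of the collider generator ShellFlow was recently shown to move the $Z$ peak. It also broadens the peak and disturbs the rest of the dimuon spectrum. We prove that the same kind of intervention can avoid both side effects. For almost all weights of a network of this type, every histogram close to the generated one is produced exactly by some steering vector. This holds for up to $2N(d-1)$ free bins, where $N$ is the number of sampler steps and $d$ the width of the network. The bound is optimal and equals 50,800 at the size of ShellFlow. The pole, width and resolution can therefore be set separately, with no change in any bin below 60 GeV. We construct the vectors from the gradients of the network. In linear response we also find the exact interval over which the peak can move without broadening. The results are theoretical: exact steering is proved locally, and we have not measured its range on the trained model.

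## 1 Introduction

Steering vectors change the output of a frozen network by adding a fixed vector to its activations [3, 4]. Urquía-Calderón, Kato, Timiryasov and Ruchayskiy [1] applied them to ShellFlow [2], a flow-matching model of LHC events. Their vector comes from a Fukunaga–Koontz (FK) transform of the gradients of the dimuon mass, and it moves the $Z$ pole by a predictable amount.

Other features move with the pole. At steering strength $\alpha=1$, the pole goes from 90.6 to 102.9 GeV, the fitted width from 2.41 to 3.00 GeV, and the resolution from 1.74 to 2.71 GeV. The mean relative change of the bins below 60 GeV, $\mathcal R_{60}$, stays below 0.04 for $|\alpha|\le1$ and reaches 0.112 at $\alpha=-2$. The authors leave open how to move the pole, width and resolution separately.

Are these side effects unavoidable for a vector that is the same for every event? We show that they are not. The vectors of different sampler steps can be chosen jointly, and the steering can follow a curve instead of a line. The main work is to prove that the architecture generically provides enough independent directions. We find that it provides as many as dimension counting allows.

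| | FK steering [1] | This work |
|---|---|---|
| Intervention | one vector per step and muon charge | the same |
| Quantities set independently | one | up to 50,800 (optimal) |
| Width and resolution | change with the pole | prescribed |
| $\mathcal R_{60}$ | nonzero | exactly zero |
| Range | measured, about 80–105 GeV | an open neighbourhood, not measured |
| Evidence | three trained networks | proof for almost all weights |

## 2 Previous work

**Activation steering.** Recent methods reduce side effects by minimizing a cost for collateral changes [5], by using a pulled-back Fisher metric [6], or by linear-quadratic control [7]. Curved steering paths appear in [8], and the null space of the steering Jacobian is studied in [9]. Our right inverse in Sec. 4 is a many-constraint version of the direction in [6]. Our question is different: can the side effects be made to vanish?

**Steering in diffusion and flow-matching models.** Fitted steering vectors can reproduce effects of post-training in diffusion transformers [10]. Other methods control the output by modifying the sampling dynamics directly [11, 12]. We allow only the event-independent residual-stream edit of [1].

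**Controllability and capacity.** Generic vector fields can steer any finite ensemble of points [13, 14]. Those results are global, but they concern continuous time and fields that are not tied to a given transformer. Local projected controllability of continuity equations is studied in [15]. Wide random networks with learned biases are universal approximators [16]. For two-layer networks with trainable weights, generic Jacobian ranks give the memory capacity within a factor of about two [17]. We know of no earlier result that determines how many output statistics steering vectors can control in a fixed transformer.

We borrow three ideas: proving a generic property from one example by analyticity [14, 17, 18], the completeness of translates of an activation function [19], and the use of Wronskians to preserve rank [20].

## 3 Background

### 3.1 The sampler

An event $\omega$ consists of initial noise and conditioning labels, and contains one opposite-sign muon pair. The sampler takes $N$ Euler steps of size $\Delta t=1/N$ at times $t_k$. Each muon has a log-energy $y$ and a direction $\hat{\mathbf n}\in S^2$, so that

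$$m^2=2E_{\rm ref}^2\,e^{y_++y_-}(1-\hat{\mathbf n}_+\cdot\hat{\mathbf n}_-),\qquad \ell=\log m. \tag{1}$$

At step $k$, a vector $\boldsymbol\xi^\pm(t_k)\in\mathbb R^d$ is added to the $\mu^\pm$ token after block $L$. We stack these into $\boldsymbol\xi\in\mathbb R^{2Nd}$ and write $\ell(\boldsymbol\xi)$ for the final log-mass.

The average $\mathbb E$ over events can be either of the following.

- **Population.** The labels come from a finite list, independently of the noise. The noise coordinates are independent, with uniform directions and Gaussians truncated at $\pm10$. With at most eight particles, the truncation changes any probability by less than $10^{-21}$, for every $\boldsymbol\xi$.
- **Sample.** There are $n$ fixed events. Their initial values of $y_+$ are distinct, as are those of $y_-$, and their initial masses are distinct and nonzero. This holds almost surely for sampled noise.

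### 3.2 The network

Write the normalization layer as

$$\operatorname{Norm}(\mathbf h)=\frac{\Pi\mathbf h}{\sqrt{\varepsilon_0+\|\Pi\mathbf h\|^2/d}},\qquad\varepsilon_0>0 .$$

Here $\Pi$ is an orthogonal projector of rank $d'$, with $d'=d-1$ for LayerNorm and $d'=d$ for RMSNorm. We assume the following.

- **(A1)** The velocity is jointly real-analytic in the weights $\theta\in\mathbb R^P$, the state and $\boldsymbol\xi$. This holds for networks built from affine maps, products, softmax, SiLU, sinusoids and Norm.
- **(A2)** Each residual branch, and the affine output head, reads the stream through Norm followed by a scale and a shift. Scales, shifts and branch gates are freely parametrized affine functions of a time embedding $\mathbf e(t)$. Each block has a feed-forward branch $W_3[\operatorname{SiLU}(W_1\mathbf z)\odot W_2\mathbf z]$ with at least $d'$ hidden units.
- **(A3)** For some weights of the time embedding, $\mathbf e(t_0),\dots,\mathbf e(t_{N-1})$ are distinct.
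- **(A4)** For any vectors $\mathbf v,\mathbf v_+,\mathbf v_-$, some weights of the input embedding send $\mu^\pm$ to $y_\pm\mathbf v+\mathbf v_\pm$.

These assumptions formalize the description of ShellFlow in [1]: normalized blocks, adaLN time conditioning, SwiGLU layers and a charge-dependent modulation. We have not checked them against its code. Define

$$K_*=2Nd'.$$

For $N=200$ and $d=128$, this is 50,800 with LayerNorm and 51,200 with RMSNorm.

### 3.3 The dimuon spectrum

Fix bin edges $b_1<\dots<b_K$ in $\log m$ and an integer $r\ge1$. We describe the spectrum by its cumulative histogram,

$$T_j(\boldsymbol\xi)=\mathbb E\,S_j(\ell(\boldsymbol\xi)),\qquad S_j(\ell)=\frac1{1+e^{2r(\ell-b_j)}}. \tag{2}$$

This is the ordinary histogram after a logistic smearing of scale $1/2r$. The smearing can be as small as desired: $r=5000$ gives one fiftieth of the bin width used in the fits of [1]. Covering 0.3 GeV to 13 TeV at that bin width takes about 2,100 edges, far fewer than $K_*$.

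## 4 Method

### 4.1 Response of the spectrum

Let $\mathbf G=\nabla_{\boldsymbol\xi}\ell$. These are the gradients of [1], stacked over all steps. The Jacobian $J(\boldsymbol\xi)$ of $T$ has rows

$$J_j=\mathbb E\big[S_j'(\ell)\,\mathbf G^\top\big]. \tag{3}$$

Such integrands extend regularly to $m=0$, because $S_j$ is a rational function of $m^2$.

Suppose $J=J(\boldsymbol\xi^\circ)$ has rank $K$ at some base point. For a positive definite matrix $B$, set

$$Q=B^{-1}J^\top(JB^{-1}J^\top)^{-1},\qquad JQ=I. \tag{4}$$

Among all vectors with first-order response $\mathbf w$, the vector $Q\mathbf w$ minimizes $\boldsymbol\xi^\top B\boldsymbol\xi$. A natural $B$ is the second moment of the gradients of the non-$Z$ classes, plus a ridge term. Unlike the FK moments, it includes correlations between different steps.

### 4.2 Curved steering

Take $\boldsymbol\xi^\circ=0$ and a smooth target path $T^*(s)$ with $T^*(0)=T(0)$, such as a moving peak of fixed shape. By the inverse function theorem, $T(Q\mathbf w(s))=T^*(s)$ has a smooth solution for small $s$. Differentiating twice gives $\boldsymbol\xi(s)=s\boldsymbol\xi_1+\tfrac12s^2\boldsymbol\xi_2+O(s^3)$, with

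$$\boldsymbol\xi_1=Q\dot T^*(0),\qquad
\boldsymbol\xi_2=Q\Big(\ddot T^*(0)-\mathbb E\big[S''(\ell)(\mathbf G^\top\boldsymbol\xi_1)^2+S'(\ell)\,\boldsymbol\xi_1^\top(\nabla^2\ell)\boldsymbol\xi_1\big]\Big). \tag{5}$$

The $S''$ term contains $\operatorname{Var}(\mathbf G^\top\boldsymbol\xi_1\mid\ell)$. To order $s^2$, it acts as a Gaussian blur caused by pairs of equal mass responding differently. This is the mechanism to which [1] attributes the broadening. The bend $\boldsymbol\xi_2$ cancels it.

All higher orders are removed by the iteration

$$\mathbf w_{i+1}=\mathbf w_i+T^*-T(\boldsymbol\xi^\circ+Q\mathbf w_i),\qquad\mathbf w_0=0, \tag{6}$$

which needs one forward generation per step. Everything in this section rests on $J$ having full rank, which we now prove.

## 5 Results

### 5.1 How many bins can be steered

**Theorem 1.** *Assume (A1)–(A4), and let $L$ be any block except the last. Fix the edges and $r$, and take either the population or a sample with $n\ge2K-1$. For all weights outside a closed set of Lebesgue measure zero,*

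$$\operatorname{rank}J(0)=\min(K,K_*).$$

*Whenever $\operatorname{rank}J(0)=K$, the following hold.*

1. *Every $T^*$ in a neighbourhood of $T(0)$ equals $T(\boldsymbol\xi)$ for a steering vector that depends analytically on $T^*$.*
2. *For every direction $\boldsymbol\xi$, the rank of $J(\alpha\boldsymbol\xi)$ is $K$ for all $\alpha$ outside a discrete set. Item 1 then also holds around $T(\alpha\boldsymbol\xi)$.*

*If $K>K_*$, then for all weights the reachable histograms form a set of measure zero.*

*The same statements hold with $T$ replaced by the squared masses of the individual pairs of a sample of size $K$.*

The proof is in App. A. The last statement says that in a sample of up to 50,800 pairs, one steering vector can rescale the masses of all $Z$ candidates by a common factor near one, while leaving every other mass exactly unchanged.

### 5.2 Pole, width and resolution

The fit of [1] has five parameters, $\vartheta=(M,\Gamma,\sigma_{\rm det},\rho,\mathcal Y)$. They are the pole, width, resolution, luminosity exponent and normalization. The fit minimizes the deviance

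$$\mathcal D=2\sum_i\big[\nu_i(\vartheta)-n_i+n_i\log(n_i/\nu_i(\vartheta))\big].$$

Here $\nu_i>0$ is the smooth lineshape model, and $n_i$ is the content of bin $i$ of (2), scaled to the number of pairs. We hold the fit window fixed, above 60 GeV and excluding the overflow bin.

Call a fit *regular* if it is an interior local minimum with positive definite Hessian, $\partial\nu/\partial\vartheta$ has rank five, all $n_i>0$, and $\mathcal D>0$. We follow this minimum as the histogram changes.

**Theorem 2.** *Suppose $J(\boldsymbol\xi^\circ)$ has rank $K$ and the fit at $\boldsymbol\xi^\circ$ is regular. Then steering can give $M,\Gamma,\sigma_{\rm det},\rho,\mathcal Y,\mathcal D$ and all bins below 60 GeV any values near those at $\boldsymbol\xi^\circ$, independently.*

The proof is in App. B. For almost all weights and $K\le K_*$, Theorems 1 and 2 have two consequences wherever the fit is regular.

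- **Separate control.** Three steering curves pass through $\boldsymbol\xi=0$ and move only $M$, only $\Gamma$, and only $\sigma_{\rm det}$. Along each, the other fit parameters and the deviance are constant, and $\mathcal R_{60}=0$. This settles the question of [1] locally.
- **Improvement of the FK vector.** For all but finitely many $\alpha\in[-3,3]$, some vector near $\alpha\boldsymbol\xi_{\rm FK}$ gives the same pole with a smaller width, a smaller $\sigma_{\rm det}$ and a smaller deviance. It also lowers $\mathcal R_{60}$, unless that is already zero.

The second statement applies to large shifts too. The fit windows of [1] lie above 60 GeV throughout its 80–105 GeV range.

### 5.3 How far the peak can move

The range of (6) obeys the usual contraction criterion [21].

**Proposition 3.** *In any norm on $\mathbb R^K$, suppose $\|J(\boldsymbol\xi^\circ+Q\mathbf w)Q-I\|\le\frac12$ for $\|\mathbf w\|\le\varrho$. Then (6) converges to every target with $\|T^*-T(\boldsymbol\xi^\circ)\|\le\varrho/2$, and the residual at least halves at each step.*

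An explicit range follows in the linear model $\ell(\boldsymbol\xi)=\ell(0)+\mathbf G^\top\boldsymbol\xi$. Along the FK direction at $|\alpha|=1$, this model predicts individual mass shifts with a median error of 3% [1]. Over the pairs of the $Z$ class, define

$$\boldsymbol\mu=\mathbb E\mathbf G,\qquad C=\operatorname{Cov}\mathbf G,\qquad\mathbf c=\operatorname{Cov}(\mathbf G,\ell(0)),\qquad V_0=\operatorname{Var}\ell(0).$$

Restrict to a subspace of steering vectors on which $C$ is positive definite and $\boldsymbol\mu\ne0$, and put

$$A=\boldsymbol\mu^\top C^{-1}\boldsymbol\mu,\qquad\delta_0=-\boldsymbol\mu^\top C^{-1}\mathbf c,\qquad V_1=\mathbf c^\top C^{-1}\mathbf c .$$

**Proposition 4.** *In the linear model, the smallest variance of $\ell$ compatible with a mean shift $\delta$ is*

$$V_{\min}(\delta)=V_0-V_1+\frac{(\delta-\delta_0)^2}{A}.$$

*It is attained by $\boldsymbol\xi=C^{-1}[(\delta-\delta_0)\boldsymbol\mu/A-\mathbf c]$. The peak can therefore move by $\delta$ without an increase in variance if and only if*

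$$|\delta-\delta_0|\le\sqrt{AV_1}. \tag{7}$$

*Along a line $\alpha\boldsymbol\xi$, the variance equals $V_0$ for at most one nonzero $\alpha$.*

Here $A$ is the best squared signal-to-noise ratio of the response. The quantity $V_1$ is the part of the variance of the peak explained by linear regression on the gradients. Both can be computed from the gradients already used in [1]. Equation (7) constrains only the peak, so it is an upper limit on the range once other bins are also held fixed.

Finally, two natural strengthenings of Theorem 1 are false.

**Proposition 5.** *Assume (A1) and (A2).*

1. *For fixed labels, a steering vector that changes the mass for one value of the noise changes it for almost every value.*
2. *For every tolerance, there is a nonempty open set of weights for which no steering vector changes any bin by more than that tolerance.*

Thus exact selectivity in the population must be a statement about distributions, and any guaranteed range must depend on the weights. The three propositions are proved in App. C.

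## 6 Discussion and conclusions

Broadening and leakage are not intrinsic to event-independent steering. For almost all weights, the intervention of [1] can locally prescribe the whole binned spectrum, up to the largest number of bins its dimension permits.

We ran no experiments, and we do not claim that exact steering covers 80–105 GeV on the released model. Its range may be very small when many bins are constrained. In practice one would constrain a few statistics and evaluate Propositions 3 and 4 for them.

We have also not shown that the released weights avoid the exceptional set. Computing the rank of (3) decides this, and an arbitrarily small random perturbation of the weights, drawn from a density, avoids the set almost surely. Our results fix the dimuon histogram only. Individual pairs may exchange bins, and other kinematic distributions are unconstrained.

Theorem 1 also holds for an untrained network with weights drawn from a density. The mere existence of a selective steering vector is therefore no evidence that a network has learned a resonance. Such evidence has to be quantitative, like the large shifts and the ablation reported in [1].

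## Appendix A. Proof of Theorem 1

We use two classical facts. Linearly independent real-analytic functions on $\mathbb R$ have a Wronskian that is not identically zero [22]. A nonzero real-analytic function on a connected manifold has a zero set of measure zero [23].

Write $T_j=\mathbb E\,F_j(m^2,\omega)$. For histograms,

$$F_j=\big[1+e^{-2rb_j}(m^2)^r\big]^{-1}.$$

For individual pairs, $F_j=Km^2\,\mathbf 1\{\omega=\omega_j\}$.

### A.1 Reduction to one choice of weights

The exponential map of $S^2$ is analytic. By (A1), the final $m^2$ is therefore jointly analytic in $\theta$, $\boldsymbol\xi$ and the noise. Each $F_j$ is analytic near $[0,\infty)$.

The labels take finitely many values and the noise lies in a compact set. Near any $(\theta,\boldsymbol\xi)$, the integrands thus extend to bounded holomorphic functions on a common complex neighbourhood. Hence $T$ and $J$ are analytic in $(\theta,\boldsymbol\xi)$.

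By (A2), $T$ depends on $\boldsymbol\xi$ only through the $K_*$ coordinates of the vectors $\Pi\boldsymbol\xi^\pm(t_k)$. So $\operatorname{rank}J\le\min(K,K_*)$. For $K>K_*$, the range of $T$ is a smooth image of $\mathbb R^{K_*}$ in $\mathbb R^K$ and has measure zero.

It suffices to find one $\theta$ with $\operatorname{rank}J(0)=\min(K,K_*)$. A minor of that size is then a nonzero analytic function of $\theta$, and it vanishes only on a closed null set.

Item 1 follows from the analytic inverse function theorem applied to $\mathbf w\mapsto T(Q\mathbf w)$. For item 2, the function $\alpha\mapsto\det[J(\alpha\boldsymbol\xi)J(\alpha\boldsymbol\xi)^\top]$ is analytic and nonzero at $0$, so its zeros are isolated.

### A.2 Independence of the statistics

In A.2 and A.3, all kinematic variables are evaluated at $t=0$. By (1), $\partial m^2/\partial y_\pm=m^2$. Define compactly supported signed measures on $\mathbb R$ by

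$$\lambda_j^\pm(U)=\mathbb E\Big[m^2\frac{\partial F_j}{\partial m^2}\,\mathbf 1\{y_\pm\in U\}\Big].$$

**Lemma A.** *For each sign, $\lambda_1^\pm,\dots,\lambda_K^\pm$ are linearly independent.*

*Proof.* For individual pairs they are nonzero point masses at distinct points.

For histograms, $m^2\partial F_j/\partial m^2=-\frac12\psi(\ell-b_j)$, where $\psi$ is the logistic density of scale $1/2r$. Suppose $\sum_j\gamma_j\lambda_j^+=0$. The other sign is treated in the same way.

*Population.* Write $\ell=y_+/2+W$, where $W$ is almost surely finite and independent of $y_+$. The function

$$q(x)=\sum_j\gamma_j\,\mathbb E\,\psi(x+W-b_j)$$

then vanishes almost everywhere on $[-5,5]$. It is analytic, because $\psi$ is bounded and holomorphic in a strip. So $q\equiv0$. Taking Fourier transforms gives

$$\hat\psi(p)\;\mathbb E e^{-ipW}\;\sum_j\gamma_je^{ipb_j}=0 .$$

The first two factors are nonzero near $p=0$, so the exponential sum vanishes there. Since the $b_j$ are distinct, $\gamma=0$.

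*Sample.* The values of $y_+$ are distinct, so $\sum_j\gamma_j\psi(\ell-b_j)=0$ for every event. Put $x=m^{2r}>0$ and $x_j=e^{2rb_j}$. Then

$$\sum_j\frac{\gamma_jx_j}{(x+x_j)^2}=0$$

at $n\ge2K-1$ distinct points. The numerator of this rational function has degree at most $2K-2$, so it vanishes identically. The poles $-x_j$ are distinct, so $\gamma=0$. ∎

### A.3 Translates of one neuron

Let $\varphi(a)=a\operatorname{SiLU}(a)=a^2/(1+e^{-a})$. Define analytic curves $\mathbf f_\pm:\mathbb R\to\mathbb R^K$ by

$$f_{\pm,j}(z)=\int\varphi'(y+z)\,d\lambda_j^\pm(y).$$

**Lemma B.** *If $\gamma\ne0$, then $\gamma^\top\mathbf f_\pm$ is not identically zero.*

*Proof.* Suppose it is, and let $\lambda=\sum_j\gamma_j\lambda^\pm_j$. Differentiating twice gives $\int\varphi'''(y+z)\,d\lambda(y)=0$ for all $z$. The function $\varphi'''$ is integrable, with integral $\varphi''(\infty)-\varphi''(-\infty)=2$. Its Fourier transform is therefore nonzero near $0$, and that of $\lambda$ must vanish there. Since $\lambda$ has compact support, its transform is entire, so $\lambda=0$. This contradicts Lemma A. ∎

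**Lemma C.** *Let $a_1,\dots,a_{Nd'}$ be distinct real numbers. There are $z_+,z_-$ and $\varepsilon>0$ such that the $K_*$ vectors $\mathbf f_\pm(z_\pm+\varepsilon a_l)$ have rank $\min(K,K_*)$.*

*Proof.* Choose integers $0\le K_\pm\le Nd'$ with $K_++K_-=\min(K,K_*)$.

Let $E\subset\mathbb R^K$ be a subspace with $\dim E+K_\pm\le K$. Choose a linear surjection $R:\mathbb R^K\to\mathbb R^{K_\pm}$ that vanishes on $E$. By Lemma B, the components of $R\mathbf f_\pm$ are linearly independent. Their Wronskian is nonzero at some $z$, so $\mathbf f_\pm(z),\dots,\mathbf f_\pm^{(K_\pm-1)}(z)$ are independent modulo $E$.

Apply this first to $\mathbf f_+$ with $E=0$. Then apply it to $\mathbf f_-$, with $E$ the span of the vectors just found. This gives points $z_\pm$ at which the vectors $\mathbf f_\pm^{(l-1)}(z_\pm)$, $1\le l\le K_\pm$, are jointly independent.

The divided difference of $\mathbf f_\pm$ at the nodes $z_\pm+\varepsilon a_1,\dots,z_\pm+\varepsilon a_l$ is a linear combination of the vectors in the statement. As $\varepsilon\to0$ it tends to $\mathbf f_\pm^{(l-1)}(z_\pm)/(l-1)!$. Linear independence is an open condition, so it holds for small $\varepsilon$. ∎

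### A.4 The weights

Let $\mathbf v_1,\dots,\mathbf v_{d'}$ be an orthonormal basis of the range of $\Pi$, and let $\mathbf v=\sum_i\mathbf v_i$.

By (A3), some linear functional of $\mathbf e(t_k)$ takes distinct values $\tau_k$. For $\Lambda>\max\tau_k-\min\tau_k$, the $Nd'$ numbers $a_{k,i}=\tau_k+i\Lambda$ are distinct. Take $z_\pm$ and $\varepsilon$ from Lemma C for these numbers.

For small $\kappa,\eta>0$, choose the weights as follows.

1. Embed $\mu^\pm$ as $\eta(y_\pm+z_\pm)\mathbf v$.
2. Set all branch gates to zero, except that of the feed-forward branch of block $L+1$, which is one. Set all scales to one.
3. Give that branch the shift $(\eta/\sqrt{\varepsilon_0})\sum_i\varepsilon a_{k,i}\mathbf v_i$ at step $k$. This is affine in $\mathbf e(t_k)$.
4. For $i\le d'$, let row $i$ of both $W_1$ and $W_2$ be $(\sqrt{\varepsilon_0}/\eta)\mathbf v_i^\top$, and let column $i$ of $W_3$ be $\sqrt\eta\,\mathbf v_1$. Set the other rows, columns and biases to zero.
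5. Let the head output the $y$-velocity $\kappa\sqrt{\varepsilon_0/\eta}\;\mathbf v_1^\top\operatorname{Norm}(\mathbf h)$, and zero for the other velocities.

Parametrize the steering as $\boldsymbol\xi^\pm(t_k)=\eta\sum_i\zeta^\pm_{k,i}\mathbf v_i$. As $s\to0$,

$$\frac{\sqrt{\varepsilon_0}}{s}\operatorname{Norm}(s\mathbf h)=\frac{\Pi\mathbf h}{\sqrt{1+s^2\|\Pi\mathbf h\|^2/(d\varepsilon_0)}}\longrightarrow\Pi\mathbf h$$

in $C^1$ on compact sets. With $s=\eta$, the input of hidden unit $i$ tends to $y_\pm+z_\pm+\varepsilon a_{k,i}+\zeta^\pm_{k,i}$. Because $W_1=W_2$, the output of the unit is $\varphi$ of its input.

The stream entering the head is $\sqrt\eta\,[\mathbf v_1\sum_i\varphi(\cdot)+O(\sqrt\eta)]$. Applying the same limit with $s=\sqrt\eta$, the $y$-velocity of $\mu^\pm$ at step $k$ tends to

$$\kappa\sum_{i=1}^{d'}\varphi\big(y_\pm+z_\pm+\varepsilon a_{k,i}+\zeta^\pm_{k,i}\big) \tag{8}$$

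as $\eta\to0$, in $C^1$ on compact sets of $(y_\pm,\zeta)$. The directions do not move, and the tokens do not interact. There are finitely many Euler steps and the noise is bounded. So $\partial T/\partial\zeta$ at $\zeta=0$ converges to the Jacobian of the sampler with velocity (8).

For that sampler, uniformly over events, $y_\pm(t_k)=y_\pm(0)+O(\kappa)$ and

$$\frac{\partial y_\pm(1)}{\partial\zeta^\pm_{k,i}}=\kappa\,\Delta t\;\varphi'\big(y_\pm(0)+z_\pm+\varepsilon a_{k,i}\big)+O(\kappa^2).$$

Therefore

$$\frac1{\kappa\,\Delta t}\frac{\partial T}{\partial\zeta^\pm_{k,i}}\longrightarrow\mathbf f_\pm(z_\pm+\varepsilon a_{k,i})\qquad(\kappa\to0).$$

By Lemma C these columns have rank $\min(K,K_*)$. A nonzero minor stays nonzero under small perturbations. Fixing first $\kappa$ and then $\eta$ small enough gives finite weights at which $\partial T/\partial\zeta$ has this rank. Since $\boldsymbol\xi$ is linear in $\zeta$, the rank of $J(0)$ is at least as large. With A.1, this proves Theorem 1. ∎

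The last step uses only $C^1$ closeness on a compact set. The proof therefore also covers an analytic embedding or head that can approximate the affine maps above in that sense.

## Appendix B. Proof of Theorem 2

The contents of the $K$ bins other than the overflow bin are an invertible linear function of $T$. They thus form a submersion of $\boldsymbol\xi$ at $\boldsymbol\xi^\circ$, meaning that their Jacobian has full row rank. The fit window and the bins below 60 GeV are disjoint. It remains to show that $(n_i)\mapsto(\vartheta,\mathcal D)$ is a submersion on the window.

The fit satisfies

$$\sum_i\Big(1-\frac{n_i}{\nu_i}\Big)\nabla_\vartheta\nu_i=0. \tag{9}$$

Let $H$ be the Hessian of $\mathcal D$ in $\vartheta$. The implicit function theorem and (9) give, for the fitted values,

$$\frac{\partial\vartheta}{\partial n_i}=2H^{-1}\frac{\nabla_\vartheta\nu_i}{\nu_i},\qquad\frac{\partial\mathcal D}{\partial n_i}=2\log\frac{n_i}{\nu_i}.$$

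The first five rows are independent by regularity. If the sixth were in their span, there would be a vector $\gamma$ with $\log(n_i/\nu_i)=\gamma^\top\nabla_\vartheta\nu_i/\nu_i$ for all $i$. Multiplying by $n_i-\nu_i$, summing and using (9) gives

$$\sum_i(n_i-\nu_i)\log\frac{n_i}{\nu_i}=0 .$$

Every term is nonnegative, so $n_i=\nu_i$ for all $i$. This contradicts $\mathcal D>0$. The composite map is therefore a submersion and has a smooth local right inverse. ∎

For separate control, take $\boldsymbol\xi^\circ=0$ and vary one coordinate.

For the improvement of the FK vector, take $\boldsymbol\xi^\circ=\alpha\boldsymbol\xi_{\rm FK}$ and use item 2 of Theorem 1. Keep $M$ fixed and lower $\Gamma$, $\sigma_{\rm det}$ and $\mathcal D$ slightly. Move each bin below 60 GeV a small fraction $s$ of the way to its unsteered value. This multiplies $\mathcal R_{60}$ by $1-s$.

## Appendix C. Proofs of the range statements

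**Proposition 3.** On the ball $\|\mathbf w\|\le\varrho$, the map in (6) has a derivative of norm at most $\frac12$. It sends $0$ to a point of norm at most $\varrho/2$, so it is a contraction of the ball into itself. Its fixed point solves $T=T^*$. The residual at step $i$ is $\mathbf w_{i+1}-\mathbf w_i$, whose norm at least halves at each step. ∎

**Proposition 4.** This is a mean–variance argument in the style of [24]. With $\boldsymbol\xi'=\boldsymbol\xi+C^{-1}\mathbf c$,

$$\operatorname{Var}\ell(\boldsymbol\xi)=V_0+2\mathbf c^\top\boldsymbol\xi+\boldsymbol\xi^\top C\boldsymbol\xi=V_0-V_1+\boldsymbol\xi'^\top C\boldsymbol\xi' .$$

The constraint $\boldsymbol\mu^\top\boldsymbol\xi=\delta$ becomes $\boldsymbol\mu^\top\boldsymbol\xi'=\delta-\delta_0$. By Cauchy–Schwarz,

$$(\delta-\delta_0)^2\le A\,\boldsymbol\xi'^\top C\boldsymbol\xi',$$

with equality at $\boldsymbol\xi'=(\delta-\delta_0)C^{-1}\boldsymbol\mu/A$. This gives $V_{\min}$, and $V_{\min}\le V_0$ is (7). Along a line, the change of variance is a strictly convex quadratic in $\alpha$ that vanishes at $0$. It has at most one other root. ∎

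**Proposition 5.** For fixed labels, $m^2(\boldsymbol\xi)-m^2(0)$ is analytic on the connected noise manifold. It vanishes either identically or on a null set, which proves item 1.

For item 2, note that $\|\operatorname{Norm}(\mathbf h)\|\le\sqrt d$. The velocity therefore has a bound that is independent of $\boldsymbol\xi$, continuous in the weights, and zero when the head is zero. On an open set of weights with a small enough head, every particle stays arbitrarily close to its initial state, for all $\boldsymbol\xi$. The claim follows from uniform continuity of the $F_j$ on a compact set of states. ∎
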